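\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\dimh}{\dim_{\mathcal H}}
\newcommand{\dimp}{\dim_{\mathcal P}}
\newcommand{\supp}{\operatorname{Supp}}

\begin{document}

\title[Stable intersection local time]{Multifractal analysis for the intersection local time of stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the intersection local time $\ell$ of $p\ge2$ independent transient isotropic stable processes in $\R^d$. Its lower local dimension is everywhere equal to the dimension $D$ of the intersection, while its upper local dimension takes a whole interval of values. We compute the Hausdorff and packing dimensions of all the level sets. The Hausdorff spectrum is $h\mapsto D-\xi+\xi D/h$, where $\xi$ is an intersection exponent for stable processes. We show that this exponent exists and satisfies $D<\xi\le 2D$, and that exponents of the same family govern the lower tails of $\ell$. The Brownian counterpart of these results is due to Klenke and M\"orters. Our proof uses double jump configurations to isolate portions of the paths which can then be resampled.
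\end{abstract}

\maketitle

\section{Introduction}

When several independent random paths meet, their common points carry a natural random measure, the intersection local time. It is formally the product of the occupation densities of the paths, and it is to the intersection what the occupation measure is to a single range. It was studied for Brownian motion by Geman, Horowitz and Rosen \cite{GHR} and for L\'evy processes by Le Gall \cite{LG}. We refer to \cite{T,FS} for the existence of intersections.

Multifractal analysis sorts the points in the support of a measure according to the decay of the mass of small balls. For many random measures, a non-trivial spectrum comes from the \emph{thin} points, around which the mass is abnormally small along a sequence of scales. This spectrum has been found for occupation measures of subordinators \cite{HT,HT2} and of increasing stable-like processes \cite{SY}, for super-Brownian motion \cite{PT}, and for Brownian intersection local times \cite{KM}. Thick points of stable paths are a different, logarithmic, phenomenon \cite{DPRZ}. To our knowledge, the problem has remained open for intersections of processes with jumps, apart from subordinators, whose ranges meet along another regenerative set.

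In this article, we solve it for transient isotropic stable processes, for all dimensions, numbers of paths and indices such that the paths meet.

\begin{definition}\label{d:ilt}
Let $d\ge1$, $p\ge2$ and $0<\alpha_1,\dots,\alpha_p<\min(2,d)$ be such that
$$D:=d-\sum_{i=1}^p(d-\alpha_i)>0 .$$
Let $X^1,\dots,X^p$ be independent isotropic stable processes in $\R^d$ with these indices, started at $0$. Write $\mu^i$ for the occupation measure of $X^i$ and $S=\bigcap_i\ov{X^i([0,\infty))}$. Fix a continuous probability density $\varphi$ supported in $B(0,1)$ and put $\varphi_n=2^{nd}\varphi(2^n\,\cdot)$. The intersection local time $\ell$ is the almost sure vague limit of
$$\ell_n(dx)=\prod_{i=1}^p(\mu^i*\varphi_n)(x)\,dx .$$
\end{definition}

For two paths with the same index $\alpha$, this covers $\frac12<\alpha<1$ on the line, $1<\alpha<2$ in the plane and $\frac32<\alpha<2$ in space.

\begin{definition}
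For $x\in\supp\ell$, the upper and lower local dimensions are
$$\udim(\ell,x)=\limsup_{r\downarrow0}\frac{\log\ell(B(x,r))}{\log r},\qquad
\ldim(\ell,x)=\liminf_{r\downarrow0}\frac{\log\ell(B(x,r))}{\log r}.$$
For an open set $\mathcal O$, we put $\ov E(\mathcal O,h)=\{x\in\mathcal O\cap\supp\ell:\udim(\ell,x)=h\}$.
\end{definition}

We write $\dimh$ and $\dimp$ for the Hausdorff and packing dimensions. Two earlier results are close to ours. For the occupation measure of an $\alpha$-stable subordinator, Hu and Taylor \cite{HT} obtained the upper spectrum
\begin{equation}\label{e:HT}
h\mapsto\alpha\Big(\frac{2\alpha}h-1\Big),\qquad \alpha\le h\le2\alpha .
\end{equation}
For Brownian paths in dimension $2$ or $3$, Klenke and M\"orters \cite{KM} expressed the upper spectrum of the intersection local time through a Brownian intersection exponent. For two planar paths its value is $35/12$, by \cite{LSW}. Our first task is to construct such exponents for stable processes.

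\begin{definition}\label{d:exp}
Let $m=(m_1,\dots,m_p)$ be positive integers. Consider independent isotropic stable processes $Y^{i,k}$, $1\le k\le m_i$, started at $0$, where $Y^{i,k}$ has index $\alpha_i$. We call them \emph{arms}, and the arms with a given $i$ form the $i$-th \emph{packet}. Writing $\tau_r$ for the exit time of the relevant arm from $B(0,r)$, set
$$\xi(m)=\lim_{R\to\infty}\frac{-1}{\log R}\,\log\PP\Big(\bigcap_{i=1}^p\ \bigcup_{k=1}^{m_i}Y^{i,k}([\tau_1,\tau_R))=\emptyset\Big).$$
\end{definition}

\begin{theo}\label{t:exp}
For every $m$, the limit $\xi(m)$ exists in $(0,\infty)$. One has $\xi(1,2,\dots,2)=D$, and the exponent $\xi:=\xi(2,\dots,2)$ satisfies
$$D<D+\frac{\xi(1,\dots,1)}p\le\xi\le2D .$$
\end{theo}

Put
$$f(h)=D-\xi+\frac{\xi D}h,\qquad h_*=\frac{\xi D}{\xi-D}.$$
The function $f$ decreases from $f(D)=D$ to $f(h_*)=0$. The next statement gives the possible local dimensions.

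\begin{theo}\label{t:loc}
With probability one, $\supp\ell=S$ and, for every $x\in S$,
$$\ldim(\ell,x)=D\quad\text{and}\quad\udim(\ell,x)\in[D,h_*].$$
\end{theo}

So the lower spectrum is reduced to a point. Our main result describes the upper one.

\begin{theo}\label{t:spec}
With probability one, for every open set $\mathcal O$ which meets $S$ and every $h\in[D,h_*]$,
$$\dimh\ov E(\mathcal O,h)=D-\xi+\frac{\xi D}h\qquad\text{and}\qquad\dimp\ov E(\mathcal O,h)=D .$$
\end{theo}

\begin{remark}
Since $\xi\le2D$, the spectrum lies above the function \eqref{e:HT} with $\alpha=D$, and $h_*\ge2D$. For a subordinator, a point is thin because the path jumps into and out of a small ball. Asking this of $X^i$ would cost an exponent $2\alpha_i$, whereas $\xi\le2D<2\alpha_i$. It is therefore strictly cheaper for the paths to avoid one another.
\end{remark}

\begin{remark}
As for Brownian motion in $\R^3$, we have no closed formula for $\xi$. We expect that $\xi<2D$, but do not prove it. Recurrent and anisotropic processes are not treated here.
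\end{remark}

The exponents also describe the small values of the intersection local time $\ell^m$ of the packets of Definition \ref{d:exp}. The case $m=(1,\dots,1)$ is that of $\ell$.

\begin{theo}\label{t:tail}
For every $m$, $\ \PP\big(\ell^m(B(0,1))\le\eta\big)=\eta^{\xi(m)/D+o(1)}$ as $\eta\downarrow0$.
\end{theo}

Our starting point is the idea of Seuret and Yang \cite{SY}. They look for times which are squeezed, at infinitely many scales, between two large jumps with no other large jump in between, and they build a Cantor set out of these configurations. We impose this double jump configuration on the $p$ paths at the same place. It no longer creates the thinness. Its role is to cut out of the picture $p$ short pieces of path, whose conditional law given everything else is, up to constants, a fixed law. Each such configuration thus offers a fresh chance of producing a very light, isolated part of $S$. This removes the long range dependence, which is a main difficulty in \cite{KM}.

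Several other ideas are borrowed. The form of $f$, and the link between thin points, lower tails and intersection exponents, come from \cite{KM}. Intersection exponents are classically obtained by subadditivity \cite{BL}; the additional issue here is the overshoot at exit times. The identity $\xi(1,2,\dots,2)=D$ is the analogue of Lawler's formula $\xi(1,2)=4-d$, and also rests on a first intersection argument \cite{L}. Lemma \ref{l:mart} iterates a one-parameter inequality in the manner of Cairoli \cite{C}. The final Cantor construction is of the ubiquity type, as in \cite{J,BV,BS}.

Section \ref{s:prel} collects preliminary facts. Theorems \ref{t:exp} and \ref{t:tail} are proved in Section \ref{s:exp}, and lower local dimensions are studied in Section \ref{s:loc}. Section \ref{s:up} contains the upper bound in Theorem \ref{t:spec} and completes Theorem \ref{t:loc}. The lower bound occupies Section \ref{s:low}.

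\section{Preliminaries}\label{s:prel}

Balls $B(x,r)$ are open, and a \emph{dyadic} number is an integer power of $2$. We put $\beta_i=d-\alpha_i$ and $\beta=\sum_i\beta_i=d-D$. Constants $c,C$ may depend on $d$, the $\alpha_i$, $m$ and fixed parameters such as $\e$, but never on the scales.

Let $X$ be isotropic stable with index $\alpha<\min(2,d)$, and let $\PP_y$ be its law from $y$. We use the following classical facts \cite{B,BGR}. One has $|X_t|\to\infty$, and the density of $X_t$ is at most $Ct^{-d/\alpha}$. The L\'evy density $j$ and the Green function $G$ are constant multiples of $|z|^{-d-\alpha}$ and $|z|^{\alpha-d}$. One has
\begin{equation}\label{e:hit}
\PP_y\big(X\text{ visits }B(x,r)\big)\le C\,(r/|y-x|)^{d-\alpha}.
\end{equation}
Finally $\E_y\tau_r\le\E_0\tau_r=cr^\alpha$, and for $|y|<r$ the exit position $X_{\tau_r}$ has density
\begin{equation}\label{e:poisson}
c\,\Big(\frac{r^2-|y|^2}{|z|^2-r^2}\Big)^{\alpha/2}|z-y|^{-d},\qquad|z|>r .
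\end{equation}
By \eqref{e:hit}, a path started at $0$ almost surely satisfies
\begin{equation}\label{e:germ}
\inf_{t\ge u}|X_t|>0\quad\text{for all }u>0 .
\end{equation}

Let $T_r$ be the time of the first jump of length greater than $r$. The path $(X_t)_{t<T_r}$ is a symmetric L\'evy process with jumps bounded by $r$, killed at an independent exponential time. The jump at $T_r$ is independent of it, with density proportional to $j(z)\one_{|z|>r}$. Moreover
\begin{equation}\label{e:exptail}
\PP_0\Big(\sup_{t<T_r}|X_t|>ur\Big)\le Ce^{-cu}.
\end{equation}
Indeed, take $r=1$ and consider the successive times at which the path has moved by at least $1$. Before $T_1$ each such move has length at most $2$, and each is completed before $T_1$ with the same conditional probability, which is less than $1$.

We need the intersection local time for all time windows at once. For intervals $J=(J_1,\dots,J_p)$, define $\ell_{n,J}$ like $\ell_n$, with $X^i$ restricted to $J_i$. The moment method below is standard \cite{LG}.

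\begin{pro}\label{p:ilt}
The following holds for arbitrary starting points $y_1,\dots,y_p$.
\begin{enumerate}
\item Almost surely, for all $J$, $\ell_{n,J}$ converges vaguely to a measure $\ell_J$, which depends continuously on the finite endpoints of $J$.
\item For all $k,n,x,r$, one has $\E[\ell_n(B(x,r))^k]\le C_kr^{kD}$, and the same for $\ell$. The constant does not depend on the starting points.
\item Almost surely, for every bounded set $W$ and $\e>0$, one has $\ell(B(x,r))\le r^{D-\e}$ for all $x\in W$ and all small enough $r$. In particular $\ell$ has no atoms.
\end{enumerate}
\end{pro}

\begin{proof}
We have $G_i*\varphi_n(x)\le C(|x|+2^{-n})^{-\beta_i}$, and the right side changes by a bounded factor when $x$ moves by $2^{-n}$. By the Markov property,
$$\E\prod_{a=1}^k(\mu^i*\varphi_n)(x_a)\le C^k\sum_{\pi}\prod_{a=1}^k|x_{\pi(a)}-x_{\pi(a-1)}|^{-\beta_i},$$
where $\pi$ runs over the permutations and $x_{\pi(0)}=y_i$. Multiply over $i$, integrate over $B(x,r)^k$ and apply H\"older's inequality with exponents $\beta/\beta_i$. Since $\int_{B(x,r)}|z-z'|^{-\beta}dz\le Cr^D$, we get (2) for $\ell_n$.

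Let $\psi$ be continuous with compact support, and $n',n''\in\{n,n+1\}$. Then
$$\E[\ell_{n'}(\psi)\ell_{n''}(\psi)]=\iint\psi(x)\psi(x')\prod_i\big(H_i*(\varphi_{n'}\otimes\varphi_{n''})\big)(x,x')\,dx\,dx',$$
where $H_i(x,x')=(G_i(x-y_i)+G_i(x'-y_i))\,G_i(x-x')$. Fix $\gamma\in(0,1)$ with $\beta+p\gamma<d$. Let $\widehat G_i(x)=|x|^{-\beta_i}+|x|^{-\beta_i-\gamma}$, and define $\widehat H_i$ from $\widehat G_i$ in the same way. We have
$$|G_i(x+u)-G_i(x)|\le C|u|^\gamma\big(\widehat G_i(x)+\widehat G_i(x+u)\big).$$
Smoothing one variable at a time as above, we find that $H_i*(\varphi_{n'}\otimes\varphi_{n''})$ differs from $H_i$ by at most $C2^{-\gamma n}\widehat H_i$. The product of the $\widehat H_i$ is locally integrable, again by H\"older's inequality. Hence $\E[(\ell_{n+1}(\psi)-\ell_n(\psi))^2]\le C_\psi2^{-\gamma n}$. So $\ell_n(\psi)$ converges almost surely and in $L^2$, and $\ell_n$ converges vaguely almost surely. Fatou's lemma gives (2) for $\ell$. Item (3) follows from (2) with $k$ large, by a union bound and the Borel--Cantelli lemma.

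By the Markov property, convergence also holds when $J_i=[a_i,\infty)$. By multilinearity it holds for all intervals with rational endpoints. Now squeeze arbitrary intervals between inner and outer rational ones. The difference of the two limits is dominated by $\ell$, and it is carried by the closures of the images of short time intervals around the endpoints. These compact sets decrease to a finite set, because the paths are c\`adl\`ag. Since $\ell$ has no atoms, (1) follows.
\end{proof}

The measure $\ell_J$ is additive in each $J_i$ and is carried by $\bigcap_i\ov{X^i(J_i)}$. Its restriction to an open set depends only on the parts of the paths in that set. For bounded intervals, its total mass is the value at the occupation measures $\sigma_i$ of the functional $\liminf_n\int\prod_i(\sigma_i*\varphi_n)\,dx$. This functional is monotone, and invariant under translations and time reversal. It is multiplied by $r^D$ when space is dilated by a dyadic factor $r$ and the time of the $i$-th path by $r^{\alpha_i}$.

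The next lemma takes care of the overshoots.

\begin{lem}\label{l:dec}
Let $F\ge0$ be a functional of $(X_t)_{t<\tau_r}$, and $F'\ge0$ a functional of $(X_{\tau_{4r}+t})_{t\ge0}$. Then
\begin{align*}
c\,\E_0F'\le\E_yF'&\le C\,\E_0F'&&\text{if }|y|\le2r,\\
\E_y[FF']&\le C\,\E_yF\;\E_0F'&&\text{if }|y|<r .
\end{align*}
\end{lem}

\begin{proof}
The first line follows from \eqref{e:poisson}. Let $H(z)=\E_zF'$, so that $\E_y[FF']=\E_y[FH(X_{\tau_r})]$. By the first line, the event $|X_{\tau_r}|\le2r$ contributes at most $CH(0)\E_yF$.

Let $F_s$ be the value of $F$ on $(X_t)_{t<s}$, and $a_y(F)=\E_y\int_0^{\tau_r}F_s\,ds$. For $\psi\ge0$ vanishing on $\ov B(0,2r)$, the compensation formula gives
$$\E_y[F\psi(X_{\tau_r})]=\E_y\int_0^{\tau_r}F_s\int\psi(z)j(z-X_s)\,dz\,ds\asymp a_y(F)\int\psi j .$$
The choice $\psi=\one_{|z|>2r}$ shows that $a_y(F)\le Cr^\alpha\E_yF$. The choice $y=0$, $F=1$, $\psi=H\one_{|z|>2r}$ shows that $r^\alpha\int_{|z|>2r}Hj\le CH(0)$. So the event $|X_{\tau_r}|>2r$ also contributes at most $CH(0)\E_yF$.
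\end{proof}

Both inequalities are comparisons between measures. They therefore extend to functionals of finitely many independent arms.

For $t=(t_1,\dots,t_p)$, let $\cF_t$ be generated by the paths $X^i$ up to the times $t_i$.

\begin{lem}\label{l:mart}
For every event $A$ and $u>0$, the infimum being taken over rational $t$,
$$\PP\Big(A\cap\big\{\inf_t\PP(A\,|\,\cF_t)<u^p\big\}\Big)\le pu .$$
\end{lem}

\begin{proof}
Let $\E^i_s$ be the conditional expectation given $X^i$ up to time $s$ and the whole of the other paths. By independence, $\PP(A|\cF_t)=\E^p_{t_p}\cdots\E^1_{t_1}\one_A$. Set $A_0=A$ and $A_i=\{\inf_s\E^i_s\one_{A_{i-1}}\ge u\}$, with $s$ rational. Stopping the martingale $\E^i_s\one_{A_{i-1}}$ when it first falls below $u$ along a finite set of times, we get $\PP(A_{i-1}\setminus A_i)\le u$. Thus $\PP(A\setminus A_p)\le pu$. On the other hand $\E^i_s\one_{A_{i-1}}\ge u\one_{A_i}$ for all rational $s$, so $\PP(A|\cF_t)\ge u^p\one_{A_p}$ for all rational $t$.
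\end{proof}

\section{Intersection exponents: proof of Theorems \ref{t:exp} and \ref{t:tail}}\label{s:exp}

Fix $m$, and let $\PP^m_y$ be the law of the arms started from the points $y=(y_{i,k})$. The occupation measure of a packet is the sum of those of its arms, so $\ell^m$ is a finite sum of measures covered by Proposition \ref{p:ilt}. We denote by $\Lambda(s,r)$ its total mass when every arm is restricted to $[\tau_s,\tau_r)$, with $\tau_0=0$. We denote by $\Lambda^\dagger$ its total mass when every arm is restricted to $[0,T_1)$.

\subsection{Existence of the exponents, and an upper estimate}

Put $u_n=\PP^m_0(\Lambda(1,2^n)=0)$. For the moment we define $\xi(m)$ by the next lemma. Its agreement with Definition \ref{d:exp} is checked in Subsection \ref{ss:supp}.

\begin{lem}
The limit $\xi(m)=\lim_n-\frac1n\log_2u_n$ exists in $(0,\infty)$.
\end{lem}

\begin{proof}
By Lemma \ref{l:dec} and scaling, $u_{n+n'+2}\le C_0u_nu_{n'}$. So $C_0u_{n-2}$ is submultiplicative and the limit exists. By \eqref{e:poisson}, with probability at least $c2^{-nm_1\alpha_1}$ all the arms of the first packet have $\tau_1=\tau_{2^n}$. Hence the limit is finite.

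It is positive as soon as $u_n\to0$. The events $\{\ell^m(\{2^{-n}<|x|<2^{1-n}\})>0\}$ all have the same probability. It is positive, since $\E\ell(\psi)=\int\psi\prod_iG_i$. By \eqref{e:germ}, the event that infinitely many of them occur is almost surely determined by the arms up to any time $u>0$. Blumenthal's law gives it probability one. So $\PP^m_0(\ell^m(\{|x|>r\})>0)$ tends to $1$ as $r\to0$, and by scaling it equals $1$ for $r=1$. By transience, $\Lambda(1,2^n)>0$ for all large $n$, almost surely.
\end{proof}

\begin{pro}\label{p:chain}
For every $\e>0$ there is $\lambda\in(0,1]$ such that, for all dyadic $\rho\le r$ and all starting points in $B(0,\rho)$,
$$\PP^m_y\big(\Lambda(0,u)\le\lambda u^D\text{ for all dyadic }u\in[\rho,r]\big)\le C(\rho/r)^{\xi(m)-\e}.$$
\end{pro}

\begin{proof}
By scaling, take $\rho=1$ and $r=2^n$. Choose $N$ with $C_0u_N<2^{-(N+2)(\xi(m)-\e)}$, where $C_0$ is the constant of Lemma \ref{l:dec} for all the arms together. Then choose $\lambda$ so small that
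$$q:=C_0\,\PP_0^m\big(\Lambda(1,2^N)\le\lambda2^{ND}\big)\le2^{-(N+2)(\xi(m)-\e)} .$$
Let $a_k=2+k(N+2)$. The event in the statement implies $\Lambda(2^{a_k},2^{a_k+N})\le\lambda2^{(a_k+N)D}$ for $0\le k<\lfloor n/(N+2)\rfloor$. Applying Lemma \ref{l:dec} at each radius $2^{a_k-2}$, we bound its probability by $q^{\lfloor n/(N+2)\rfloor}$.
\end{proof}

Choosing $\rho$ of order $r(\eta/\lambda)^{1/D}$, we obtain for dyadic $r$
\begin{equation}\label{e:up}
\PP^m_y\big(\Lambda(0,r)\le\eta r^D\big)\le C\eta^{(\xi(m)-\e)/D}\quad\text{if all }|y_{i,k}|<r\eta^{1/D}.
\end{equation}
Every arm satisfies $T_1\ge\tau_{1/2}$. Hence, if the starting points lie in some ball of radius $\eta^{1/D}$,
\begin{equation}\label{e:updag}
\PP^m_y(\Lambda^\dagger\le\eta)\le C\eta^{(\xi(m)-\e)/D}.
\end{equation}

\subsection{The support of $\ell$}\label{ss:supp}

\begin{lem}\label{l:supp}
For arbitrary starting points, almost surely, whenever $0\le b_i'<b_i$ for all $i$,
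$$\bigcap_i\ov{X^i([0,b_i'])}\subset\supp\ell_J,\qquad\text{where }J_i=[0,b_i).$$
In particular $\supp\ell=S$.
\end{lem}

\begin{proof}
It suffices to consider rational $b_i'<b_i''<b_i$ and a ball $B$ with rational centre and radius. Let $A=\{\ell_J(B)=0\}$. Let $\psi(z)$ be the probability that paths started from $z=(z_i)$ and run for the times $b_i-b_i''$ have no intersection local time in $B$. If $t_i\le b_i''$ for all $i$, the Markov property gives $\PP(A|\cF_t)\le\psi((X^i_{t_i})_i)$.

For $x\in B$ and small dyadic $r$, with the balls centred at $x$,
$$\psi(z)\le\PP_z(\Lambda(0,r)=0)+\sum_i\frac{Cr^{\alpha_i}}{b_i-b_i''}.$$
By \eqref{e:up}, $\psi(z)\to0$ as $z\to(x,\dots,x)$. So if $B$ meets $\bigcap_i\ov{X^i([0,b_i'])}$, then $\inf_t\PP(A|\cF_t)=0$. By Lemma \ref{l:mart}, this almost surely excludes $A$. The last claim follows by transience.
\end{proof}

Apply this lemma to the arms restarted at $\tau_1$, one from each packet. It shows that $\Lambda(1,R)>0$ almost surely when the intersection in Definition \ref{d:exp} is not empty. Conversely, if $\Lambda(1,R)>0$, the closures of the ranges have uncountably many common points, as there are no atoms. Since taking the closure adds only countably many points, the ranges themselves meet. The two definitions of $\xi(m)$ thus agree.

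\subsection{A lower estimate}

\begin{pro}\label{p:low}
Let $\e>0$. For all small $\eta$, and all starting points close enough to $0$ in terms of $\eta$,
$$\PP^m_y\big(\Lambda^\dagger\le\eta,\text{ and every arm stays in }B(0,1)\text{ before }T_1\big)\ge\eta^{\xi(m)/D+\e}.$$
\end{pro}

\begin{proof}
Let $\e'>0$ be small, and let $\rho=2^{-n}$ be the largest dyadic number with $\rho^{D-\e'}\le\eta$. Take the starting points in $B(0,\rho/2)$. By additivity,
$$\Lambda(0,1)\le\Lambda(\rho,1)+\ell^m(B(0,2\rho)).$$
Lemma \ref{l:dec} and Proposition \ref{p:ilt}(2), with $k$ large, give
$$\PP^m_y(\Lambda(0,1)\le\eta)\ge cu_n-C_k\rho^{k\e'}\ge2\rho^{\xi(m)+\e'} .$$

Put $s=(\log\eta)^{-2}$. By \eqref{e:exptail}, the probability that some arm has $\tau_1<T_s$ is at most $Ce^{-c/s}$, which is smaller than any power of $\eta$. So with probability at least $\rho^{\xi(m)+\e'}$, the arms killed at $T_s$ stay in $B(0,1)$ and have total intersection local time at most $\eta$. Independently of this event, the jumps at $T_s$ are all longer than $1$ with probability $\prod_is^{m_i\alpha_i}=\eta^{o(1)}$, and then $T_1=T_s$ for every arm. It remains to take $\e'$ small.
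\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
The upper bound follows from \eqref{e:up}, since $\Lambda(0,\frac12)\le\ell^m(B(0,1))$. Now condition on the event of Proposition \ref{p:low}. By \eqref{e:hit}, with probability at least $c$ every arm jumps far away at $T_1$ and never returns to $B(0,1)$. Then $\ell^m(B(0,1))\le\Lambda^\dagger\le\eta$.
\end{proof}

\subsection{The paths between two large jumps}

We call \emph{piece} a path $w$ with a finite lifetime $\zeta$. Define the $\sigma$-finite measures
$$\Q_i=\int_{\R^d}\PP_z\big((X^i_t)_{t<T_1}\in\cdot\,\big)\,dz,\qquad\Q=\Q_1\otimes\dots\otimes\Q_p .$$
Let $\Lambda$ be the total intersection local time of the $p$ pieces, and $K$ the event that their closed ranges lie in $B(0,3)$. Then $0<\Q(K)<\infty$. From now on we write $\theta=\xi/D$.

Cutting a piece at a time $t<\zeta$ produces a backward half and a forward half. A symmetric L\'evy process is reversible with respect to Lebesgue measure, and the lifetime is exponential. So under $\Q_i(dw)\one_{t<\zeta}dt$ the two halves are distributed, up to a constant factor, as two independent arms killed at $T_1$ and started from a common point with Lebesgue distribution. Therefore, for every functional $\Psi\ge0$ of the $2p$ halves,
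\begin{equation}\label{e:cut}
\Q\iint\prod_i\varphi_n(x-w^i_{t_i})\,\Psi\,dt\,dx=c\iint\prod_i\varphi_n(x-y_i)\,\E^{(2,\dots,2)}_y[\Psi]\,dy\,dx .
\end{equation}
On the right, both arms of the $i$-th packet start at $y_i$ and are killed at $T_1$.

\begin{pro}\label{p:piece}
For every $\e>0$ and all small $\eta$,
$$\Q\big(K\cap\{\eta^{1+\e}\le\Lambda\le\eta\}\big)\ge\eta^{\theta-1+\e}.$$
\end{pro}

\begin{proof}
Take $\Psi=\one_K\one_{\Lambda\le\eta}$ in \eqref{e:cut} and let $n\to\infty$. On $K$ the total mass of $\ell_n$ converges to $\Lambda$, and it is bounded in $L^2(\Q)$ by Proposition \ref{p:ilt}. So the left side tends to $\Q[\Lambda;K,\Lambda\le\eta]$. On the right only $x\in B(0,4)$ contributes, and \eqref{e:updag} gives an upper bound. Keeping only $x\in B(0,1)$ and using Proposition \ref{p:low} around $x$ gives a lower bound. We obtain
$$\Q[\Lambda;K,\Lambda\le\eta]=\eta^{\theta+o(1)}.$$
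The part where $\Lambda<\eta^{1+\e}$ is thus $\eta^{(1+\e)\theta+o(1)}$, which is negligible. On the rest, $\Lambda$ is at most $\eta$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:exp}]
Write $\xi'=\xi(1,2,\dots,2)$. Let $A_t$ be the total intersection local time of $w^1|_{[0,t)}$ and $w^2,\dots,w^p$, and let $A^n_t$ be its $n$-th approximation. Take $\Psi=\one_K\one_{A_{t_1}\le\eta}$ in \eqref{e:cut}. The left side is $\Q[\int\one_{A_t\le\eta}\,dA^n_t;K]$. Since $A$ is continuous and non-decreasing, Proposition \ref{p:ilt} shows that it tends to $\Q[\Lambda\wedge\eta;K]$, which is of exact order $\eta$.

On the right side, the condition $A_{t_1}\le\eta$ involves one arm of the first packet and two arms of each other packet. The remaining arm is independent of these, and stays in $B(x,1)$ before $T_1$ with probability at least $c$. By \eqref{e:updag} and Proposition \ref{p:low}, the limit is $\eta^{\xi'/D+o(1)}$. Hence $\xi'=D$.

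Given the packets $2,\dots,p$, the two arms of the first packet are independent and identically distributed. By Jensen's inequality, $u_n$ for $(2,\dots,2)$ is at least the square of $u_n$ for $(1,2,\dots,2)$. So $\xi\le2\xi'=2D$.

Finally, write $\xi_1=\xi(1,\dots,1)$. Start $X^1,\dots,X^p$ from arbitrary points, and let $A=\{\Lambda^\dagger\le\eta\}$. If $\Lambda^\dagger>0$, there are rational times $t_i$, before the respective times $T_1$, such that the points $X^i_{t_i}$ lie in a ball of radius $\eta^{1/D}$. At these times the Markov property and \eqref{e:updag} give $\PP(A|\cF_t)\le C\eta^{(\xi_1-\e)/D}$. By Lemma \ref{l:mart},
$$\PP(0<\Lambda^\dagger\le\eta)\le C\eta^{(\xi_1-\e)/(pD)} .$$
Integrate over the starting points in $B(0,3)$ and compare with Proposition \ref{p:piece}. This yields $\theta-1\ge\xi_1/(pD)$.
\end{proof}

\section{Local dimensions of $\ell$: first part of Theorem \ref{t:loc}}\label{s:loc}

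By Lemma \ref{l:supp} and Proposition \ref{p:ilt}(3), $\supp\ell=S$ and $\ldim(\ell,x)\ge D$ on $S$.

\subsection{Reduction of the problem}

At the origin, Theorem \ref{t:tail}, scaling and the Borel--Cantelli lemma show that both local dimensions equal $D$. Let $x\ne0$. For small rational $u>0$, the paths stay in $B(0,|x|/2)$ up to time $u$. So near $x$, the measure $\ell$ coincides with the intersection local time of the paths $X^i_{u+\cdot}$. The density $g_i$ of $X^i_u$ satisfies
$$G_i*g_i\le C\int_u^\infty t^{-d/\alpha_i}dt<\infty .$$
Our statements are local, and an open set which meets $S$ also meets $S\setminus\{0\}$, since $\ell$ has no atoms. We may therefore make the following convention until the end of the article.

\smallskip
\emph{The starting points $X^i_0$ are independent, with densities $g_i$ such that $G_i*g_i$ is bounded. Only points $x$ distinct from the starting points are considered, and $W$ denotes a ball $B(0,k)$ with $k$ an integer.}
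\smallskip

By \eqref{e:hit}, $X^i$ visits a given ball of radius $\delta$ with probability at most $C\delta^{\beta_i}$. Hence
\begin{equation}\label{e:count}
\E\,\#\{\text{dyadic cubes of side }\delta\text{ meeting }S\cap W\}\le C\delta^{-D}.
\end{equation}
It follows that $\dimp S\le D$ almost surely. Also, those of these cubes whose mass is at most $\delta^{D+\e}$ have expected total mass at most $C\delta^\e$. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{e:typ}
\ldim(\ell,x)=\udim(\ell,x)=D\quad\text{for $\ell$-almost every }x .
\end{equation}

Extend each $X^i$ to negative times by an independent stable path started from $X^i_0$. At times $t=(t_1,\dots,t_p)$ we then see $2p$ arms, namely $(X^i_{t_i+s})_{s\ge0}$ and $(X^i_{(t_i-s)-})_{s\ge0}$.

\begin{lem}\label{l:transfer}
Let $\kappa\in(0,1)$. For every event $\mathcal A$ concerning $2p$ arms, and all $x$ and $n$,
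\begin{multline*}
\E\int_{[0,\infty)^p}\prod_i\varphi_n(x-X^i_{t_i})\,\one\{\text{the arms at $t$ belong to }\mathcal A\}\,dt\\
\le C_\kappa\sup_{y\in B(x,2^{-n})^p}\PP^{(2,\dots,2)}_y(\mathcal A)^{1-\kappa}.
\end{multline*}
\end{lem}

\begin{proof}
The two-sided process started from Lebesgue measure is stationary, and our process is obtained by weighting it by $g_i(X^i_0)$. The left side therefore equals
$$\int\prod_i\varphi_n(x-y_i)\;\E_y^{(2,\dots,2)}\Big[\one_{\mathcal A}\prod_i\int_0^\infty g_i(Y^{i,1}_s)\,ds\Big]dy,$$
where $Y^{i,1}$ is the backward arm. The $k$-th moment of the $i$-th time integral is at most $k!\,\|G_i*g_i\|_\infty^k$. We conclude by H\"older's inequality.
\end{proof}

\subsection{Points which are thin over a range of scales}

Fix $\e>0$. For dyadic $\rho<r$, let $\mathcal M_\e(\rho,r)$ be the set of $x\in W$, at distance at least $2r$ from the starting points, such that
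$$\ell(B(x,\rho))>\rho^{D+\e}\quad\text{and}\quad\ell(B(x,u))\le u^{D+\e}\ \text{ for all dyadic }u\in[2\rho,r].$$

\begin{lem}\label{l:cover}
For $r\le r_0(\e)$, the set $\mathcal M_\e(\rho,r)$ is covered by $N(\rho,r)$ balls of radius $\rho$, where
$$\E N(\rho,r)\le C\rho^{-D-\e}(\rho/r)^{\xi-\e}.$$
\end{lem}

\begin{proof}
Let $\lambda$ be given by Proposition \ref{p:chain} for $m=(2,\dots,2)$ and $\e/2$. Choose $r_0$ so that $(2u)^{D+\e}\le\lambda u^D$ for $u\le r_0$. For $z\in(\rho/d)\Z^d$, let $\Theta_z$ be the event that no starting point lies in $B(z,r)$ and that $\ell(\ov B(z,u))\le\lambda u^D$ for all dyadic $u\in[4\rho,r/2]$. If $B(z,\rho)$ meets $\mathcal M_\e(\rho,r)$, then $\Theta_z$ holds and $\ell(B(z,2\rho))>\rho^{D+\e}$. We let $N(\rho,r)$ count the points $z$ within distance $\rho$ of $W$ which have these two properties.

Assume $\Theta_z$, and consider the arms at non-negative times $t_i$ with $X^i_{t_i}\in B(z,4\rho)$. The backward arms leave $B(z,r)$ without using negative times. So, with the balls centred at $z$, the arms satisfy $\Lambda(0,u)\le\ell(\ov B(z,u))\le\lambda u^D$ for all dyadic $u\in[4\rho,r/2]$. By Fatou's lemma, Lemma \ref{l:transfer} with $\kappa$ small, and Proposition \ref{p:chain},
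$$\E[\ell(B(z,2\rho));\Theta_z]\le\liminf_n\E[\ell_n(B(z,2\rho));\Theta_z]\le C\rho^d(\rho/r)^{\xi-\e}.$$
Apply Markov's inequality and sum over the $O(\rho^{-d})$ points $z$.
\end{proof}

\begin{proof}[Proof that $\ldim(\ell,x)=D$ on $S$]
Let $\e<(\xi-D)/2$ be rational. For each dyadic $r\le r_0(\e)$ we have $\sum_\rho\E N(\rho,r)<\infty$. So almost surely $\mathcal M_\e(\rho,r)$ is empty for all small $\rho$.

Suppose that some $x\in S\cap W$ has $\ldim(\ell,x)>D+\e$. Choose a dyadic $r\le r_0(\e)$ such that $x$ is at distance at least $3r$ from the starting points and $\ell(B(x,2u))\le u^{D+\e}$ for all $u\le r$. For any $s<r$, we can pick $y\in B(x,s)\cap W$ satisfying \eqref{e:typ}. Then $\ell(B(y,u))\le u^{D+\e}$ for $u\in[s,r]$, but this inequality fails for small $u$. If $\rho$ is the largest dyadic $u\le r$ for which it fails, then $\rho<s$ and $y\in\mathcal M_\e(\rho,r)$. As $s$ is arbitrary, this is a contradiction.
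\end{proof}

\section{Proof of Theorem \ref{t:spec}: upper bound}\label{s:up}

\begin{pro}\label{p:upper}
Almost surely, for every $h>D$, the set $\{x\in S:\udim(\ell,x)\ge h\}$ has Hausdorff dimension at most $f(h)$ if $h\le h_*$, and is empty if $h>h_*$.
\end{pro}

\begin{proof}
Since $f$ is continuous and decreasing, it is enough to treat $E=\{x\in S\cap W:\udim(\ell,x)>h\}$ for a fixed rational $h>D$. Let $0<\e<h-D$ and $x\in E$. There are arbitrarily small dyadic $r$ with $\ell(B(x,r))\le r^h$. Since $\ldim(\ell,x)=D$, there is a largest dyadic $\rho<r$ with $\ell(B(x,\rho))>\rho^{D+\e}$. Then $\rho\le r^{h/(D+\e)}$, and $x\in\mathcal M_\e(\rho,r)$ if $r$ is small.

Let $s\ge0$ satisfy $s>f(h)$, that is, $(s+\xi-D)h/D>\xi$. For $\e$ small, Lemma \ref{l:cover} gives
$$\E\sum_{r\le r_0}\ \sum_{\rho\le r^{h/(D+\e)}}N(\rho,r)\,\rho^s\le C\sum_{r\le r_0}r^{(s+\xi-D-2\e)h/(D+\e)-\xi+\e}<\infty ,$$
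where $r$ and $\rho$ are dyadic. Every tail of the double series corresponds to a covering of $E$, so $\mathcal H^s(E)=0$. If $h>h_*$ we may take $s=0$, and $E$ is empty.
\end{proof}

This completes the proof of Theorem \ref{t:loc}. Together with $\dimp S\le D$, it gives the upper bounds in Theorem \ref{t:spec}.

\section{Proof of Theorem \ref{t:spec}: lower bound}\label{s:low}

For $h=D$, the result follows from \eqref{e:typ}, Proposition \ref{p:ilt}(3) and the mass distribution principle. For $h>D$, we build Cantor sets out of the following objects.

\begin{definition}
An \emph{$h$-thin cluster with margin $r$} is a non-empty compact set $\Gamma\subset S$ such that $\operatorname{dist}(\Gamma,S\setminus\Gamma)\ge r$ and $\ell(\Gamma)\le r^h$.
\end{definition}

Every point $y$ of such a cluster satisfies $\ell(B(y,r))\le r^h$.

\subsection{Double jump configurations}

Let $r$ be dyadic. Cut each $X^i$ at its jumps longer than $r$, and call $w^i_0,w^i_1,\dots$ the successive pieces. The points of $(r/d)\Z^d$ are called \emph{sites}. Every point of $\R^d$ is within distance $r/2$ of a site. The sites split into $(10d)^d$ \emph{classes}, which are translates of $10r\Z^d$.

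\begin{definition}
A site $z$ is \emph{isolated} if, for each $i$, exactly one piece of $X^i$ meets $B(z,5r)$, this piece is not $w^i_0$, and its closed range lies in $B(z,3r)$. We denote by $\mathcal G_r$ the union of the balls $\ov B(z,r)$ over the isolated sites.
\end{definition}

Thus each path enters $B(z,5r)$ by one large jump, leaves it by the next one, and never comes back. At an isolated site, the set $\Gamma_z=S\cap B(z,5r)$ is compact and contained in $B(z,3r)$, and $\ell(\Gamma_z)$ is the total intersection local time of the $p$ pieces.

\begin{lem}\label{l:io}
Almost surely, $\ell$-almost every $x$ belongs to $\mathcal G_r$ for arbitrarily small dyadic $r$.
\end{lem}

\begin{proof}
Say that $r$ is \emph{good} for a family of $2p$ arms if each of them satisfies
$$\sup_{s<T_r}|Y_s-Y_0|\le r\quad\text{and}\quad\inf_{s\ge T_r}|Y_s-Y_0|\ge6r .$$
The probability of this event depends neither on $r$ nor on the starting points. It is positive, by the independence of the jump at $T_r$ and \eqref{e:hit}. So with positive probability there are arbitrarily small good dyadic numbers. By \eqref{e:germ}, this last event is almost surely determined by the arms up to any time $u>0$, so it has probability one.

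Fix dyadic numbers $r_2<r_1$. Let $U$ be the open set of points of $W$ which are at distance more than $4r_1$ from the starting points and lie in no $\mathcal G_r$ with $r\in[r_2,r_1]$ dyadic. Let $x\in U$, and consider non-negative times $t_i$ of continuity of the paths with $|X^i_{t_i}-x|<r_2/2$.

We claim that no dyadic $r\in[r_2,r_1]$ is good for the arms at $t$. Otherwise, let $z$ be a site within distance $r/2$ of $x$. The piece of $X^i$ containing the time $t_i$ lies in $\ov B(z,2r)$, so it is not $w_0^i$. The rest of the path avoids $B(z,5r)$. Hence $z$ is isolated and $x\in\mathcal G_r$, which is absurd.

By Fatou's lemma and Lemma \ref{l:transfer},
$$\E\,\ell(U)\le\liminf_n\E\,\ell_n(U)\le C\,\PP(\text{no dyadic }r\in[r_2,r_1]\text{ is good})^{1/2}.$$
The right side tends to $0$ as $r_2\to0$, for each $r_1$. The lemma follows.
\end{proof}

\subsection{Resampling the pieces, and key proposition}

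Let $\e,\eta>0$. An isolated site $z$ is called \emph{successful} if $\eta^{1+\e}r^D\le\ell(\Gamma_z)\le\eta r^D$.

\begin{lem}\label{l:resample}
Let $Z$ be a finite deterministic set of sites of one class. For $\eta$ small in terms of $\e$, and for all $N$,
$$\PP(Z\text{ contains at least $N$ isolated sites, and no successful one})\le\exp\big(-cN\eta^{\theta-1+\e}\big).$$
\end{lem}

\begin{proof}
By scaling, take $r=1$. The pieces of $X^i$ form a Markov chain. Its transition kernel from $w$ is $\bar\jmath_i\big(w'(0)-w(\zeta-)\big)\Q_i(dw')$, where $\bar\jmath_i$ is the probability density proportional to $j_i(v)\one_{|v|>1}$. So, for $k\ge1$, the law of $w^i_k$ given all the other pieces is proportional to
\begin{equation}\label{e:gibbs}
\bar\jmath_i\big(w(0)-w^i_{k-1}(\zeta-)\big)\;\bar\jmath_i\big(w^i_{k+1}(0)-w(\zeta-)\big)\;\Q_i(dw).
\end{equation}
Suppose that the two neighbouring pieces avoid $B(z,5)$. When $w$ ranges over the pieces contained in $B(z,3)$, both jumps in \eqref{e:gibbs} have length at least $2$, and each length varies by a factor at most $4$. The weight in \eqref{e:gibbs} is then positive and varies by a factor at most $4^{2(d+\alpha_i)}$.

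Fix distinct sites $z_1,\dots,z_M\in Z$ with $M\ge N$, and indices $k(i,a)\ge1$. Let $\mathcal E$ be the event that the isolated sites of $Z$ are exactly the $z_a$, and that the piece of $X^i$ at $z_a$ has index $k(i,a)$. We call these $pM$ pieces distinguished. Countably many events of this kind partition the event that $Z$ has at least $N$ isolated sites.

A piece contained in $B(z_a,3)$ does not meet $B(z',5)$ for any other site $z'$ of the class. Hence $\mathcal E$ is the intersection of an event depending only on the undistinguished pieces and of the event that every distinguished piece has its closed range in its ball $B(z_a,3)$.

Condition on $\mathcal E$ and on all the pieces except the $p$ pieces at $z_a$. By the above, the law of these $p$ pieces, translated by $-z_a$, is at least $c\,\Q(\,\cdot\,|K)$. By Proposition \ref{p:piece}, $z_a$ is successful with conditional probability at least $c\eta^{\theta-1+\e}$. The success of the other sites is determined by the conditioning. Doing this for $a=M,\dots,1$, we bound the probability of no success given $\mathcal E$ by $(1-c\eta^{\theta-1+\e})^M$.
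\end{proof}

\begin{pro}\label{p:ubi}
Let $h\in(D,h_*)$ and $0<s<f(h)$. Almost surely, for $\ell$-almost every $x$, there are arbitrarily small $\delta>0$ such that $B(x,\delta/2)$ contains an $h$-thin cluster $\Gamma$ with margin at most $\delta$ and
$$\ell(\Gamma)\ge\delta^{D^2/s}.$$
\end{pro}

\begin{proof}
Note that $hf(h)/D=D-(h-D)(\theta-1)<D$. We can thus choose $\kappa\in(0,1)$ with $hs<\kappa D^2<hf(h)$, and then $\e>0$ so small that
\begin{equation}\label{e:param}
hs(1+\e)<\kappa D^2,\qquad(\kappa-1)D+(h-D)(\theta-1+\e)+3\e<0 .
\end{equation}
For small dyadic $r$, put $\eta=r^{h-D}$, and let $b$ be the dyadic number in $[r^\kappa,2r^\kappa)$.

Call a dyadic cube $I$ of side $b$ \emph{rich} if $\ell(I\cap\mathcal G_r)>b^{D+\e}$. By \eqref{e:count}, the part of $\mathcal G_r\cap W$ which lies outside the rich cubes has expected mass at most $Cb^\e$. This is summable over $r$. By Lemma \ref{l:io}, $\ell$-almost every $x\in W$ therefore lies in a rich cube for arbitrarily small $r$.

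Let $I$ be a rich cube meeting $W$, with $r$ small. By Proposition \ref{p:ilt}(3), each ball $\ov B(z,r)$ which meets $I$ has mass at most $r^{D-\e}$. So some class contains at least
$$N_r=(10d)^{-d}(b/r)^Dr^{2\e}$$
isolated sites within distance $r$ of $I$. By \eqref{e:param}, $N_r\eta^{\theta-1+\e}\ge cr^{-\e}$. Apply Lemma \ref{l:resample} to each class and to each of the $O(b^{-d})$ cubes meeting $W$. The Borel--Cantelli lemma shows that, for all small $r$, every rich cube meeting $W$ has a successful site $z$ within distance $r$.

For such a site, $\Gamma_z$ is an $h$-thin cluster with margin $r$, and $\ell(\Gamma_z)\ge r^{h(1+\e)}$. It is contained in $B(x,\delta/2)$ for every $x\in I$, where $\delta=2(\sqrt d+5)b$. Finally $r^{h(1+\e)}\ge\delta^{D^2/s}$ for small $r$, by \eqref{e:param}.
\end{proof}

\subsection{Construction of the Cantor sets}

We work on the almost sure event on which Propositions \ref{p:ilt} and \ref{p:upper} hold, and Proposition \ref{p:ubi} holds for all rational parameters. The rest of the argument is deterministic, so it applies to all $h$ and $\mathcal O$ at once.

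Fix $h\in(D,h_*]$ and a bounded open set $\mathcal O$ meeting $S$. Put $s=f(h)\in[0,D)$. Choose rational numbers $h_k\in(D,h)$ increasing to $h$, and rational numbers $s_k\in(s,f(h_k))$. Then choose $\e_k\to0$ with $0<\e_k<(D-s)/2$ and
\begin{equation}\label{e:sk}
\frac{s_k(D-2\e_k)}{D^2}\ge\frac s{D-\e_k}.
\end{equation}
Finally, choose $t_k\in(0,1/k)$ such that
\begin{equation}\label{e:tk}
\ell(\ov B(x,5t))\le t^{D-\e_k}\quad\text{for all }x\in\mathcal O\text{ and }t\le t_k .
\end{equation}

Generation $k$ will be a finite family of disjoint $h_k$-thin clusters contained in $\mathcal O$, with diameters and margins at most $t_k$. Each of them will receive a mass
\begin{equation}\label{e:mass}
\nu(\Gamma)\le\ell(\Gamma)^{s/(D-\e_k)}\le1 .
\end{equation}

\medskip
{\bf Step 1 (initialization).} Since $\ell(\mathcal O)>0$, Proposition \ref{p:ubi} provides one suitable cluster. We define its mass by equality in the first inequality of \eqref{e:mass}.

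\medskip
{\bf Step 2 (induction).} Let $\Gamma$ belong to generation $k$, and write $\e=\e_{k+1}$. Choose $b(\Gamma)\le t_{k+1}$, smaller than the margin of $\Gamma$, such that $b(\Gamma)^\e\le\ell(\Gamma)/2$.

We use Vitali's theorem for Radon measures \cite[Theorem 2.8]{M}: if each point of a set is the centre of arbitrarily small closed balls of a given family, then a disjoint subfamily covers almost all of this set. With Proposition \ref{p:ubi}, it gives finitely many disjoint balls $B_a=\ov B(x_a,\delta_a)$ such that
$$x_a\in\Gamma,\qquad\delta_a\le b(\Gamma),\qquad\sum_a\ell(B_a)\ge\ell(\Gamma)/2,$$
and such that $B(x_a,\delta_a/2)$ contains an $h_{k+1}$-thin cluster $\Gamma_a$ with margin at most $\delta_a$ and $\ell(\Gamma_a)\ge\delta_a^{D^2/s_{k+1}}$. The $\Gamma_a$ are contained in $\Gamma$, and we take them as its children. We set
\begin{equation}\label{e:child}
\nu(\Gamma_a)=\nu(\Gamma)\,\frac{\ell(B_a)}{\sum_{a'}\ell(B_{a'})}\le2\nu(\Gamma)\,\frac{\ell(B_a)}{\ell(\Gamma)} .
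\end{equation}
By \eqref{e:tk}, the choice of $b(\Gamma)$ and \eqref{e:sk},
$$\nu(\Gamma_a)\le\delta_a^{D-2\e}\le\ell(\Gamma_a)^{s_{k+1}(D-2\e)/D^2}\le\ell(\Gamma_a)^{s/(D-\e)} .$$
This is \eqref{e:mass} for generation $k+1$.

\medskip
Let $\mathcal C$ be the intersection over $k$ of the unions of the clusters of generation $k$. It is a compact subset of $S\cap\mathcal O$, and $\nu$ extends to a non-zero Borel measure on it. For $y\in\mathcal C$, the margins $r_k\to0$ of the clusters containing $y$ satisfy $\ell(B(y,r_k))\le r_k^{h_k}$. Hence
\begin{equation}\label{e:thin}
\udim(\ell,y)\ge h\quad\text{for all }y\in\mathcal C .
\end{equation}

\subsection{Dimensions of the level sets}

\begin{lem}\label{l:frost}
Every Borel set $A\subset\mathcal C$ satisfies $\nu(A)\le2(\operatorname{diam}A)^s$. Moreover $\udim(\nu,y)\ge D$ for all $y\in\mathcal C$.
\end{lem}

\begin{proof}
Let $y\in\mathcal C$, let $\Gamma$ be its cluster of generation $k$, and put $b=b(\Gamma)$. The ball $B(y,b)$ meets no other cluster of this generation. If it meets a child $\Gamma_a$, then $B_a\subset\ov B(y,5b)$. By \eqref{e:child} and \eqref{e:tk},
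$$\nu(B(y,b))\le\frac{2\,\ell(\ov B(y,5b))}{\ell(\Gamma)}\le b^{D-2\e_{k+1}} .$$
This proves the second claim, and shows that $\nu$ has no atoms.

Now let $A$ have diameter $t>0$, and let $y\in A$. Let $k$ be the last generation at which $A$ lies in a single cluster $\Gamma$, so that $t\le t_k$. The set $A$ meets at least two children of $\Gamma$. If it meets $\Gamma_a$, it thus contains a point of $B(x_a,\delta_a/2)$ and a point outside $B_a$. Hence $\delta_a\le2t$ and $B_a\subset\ov B(y,5t)$. By \eqref{e:child}, \eqref{e:tk} and \eqref{e:mass},
$$\nu(A)\le\nu(\Gamma)\min\Big(1,\frac{2t^{D-\e_k}}{\ell(\Gamma)}\Big)\le2\nu(\Gamma)\Big(\frac{t^{D-\e_k}}{\ell(\Gamma)}\Big)^{s/(D-\e_k)}\le2t^s .\qedhere$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:spec}]
Suppose first that $h<h_*$. By Proposition \ref{p:upper}, the set $\{\udim(\ell,\cdot)>h\}$ is a countable union of sets of Hausdorff dimension less than $s$. By Lemma \ref{l:frost} it is $\nu$-negligible. If $h=h_*$, this set is empty. In both cases \eqref{e:thin} shows that $\nu$ is carried by $\ov E(\mathcal O,h)$.

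The first part of Lemma \ref{l:frost} and the mass distribution principle give $\dimh\ov E(\mathcal O,h)\ge s=f(h)$. Finally, a Borel set of positive $\nu$-measure on which $\udim(\nu,\cdot)\ge D$ has packing dimension at least $D$ \cite[Proposition 2.3]{F}. Hence $\dimp\ov E(\mathcal O,h)\ge D$.
\end{proof}

\end{document}
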